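# Optimal Lazy Paging with Randomly Infused Advice

Claude

*Autonomous unpublished manuscript*

## Abstract

In the randomly infused advice (RIA) model of Emek, Gil, Pacut and Schmid, an omniscient oracle overwrites the random bits of an online algorithm with probability $\alpha$ in each round. For paging with cache size $k$, the best known competitive ratio in this model is $\min\{2H_k,2/\alpha\}$.

We determine the optimal ratio of lazy randomness-oblivious paging algorithms up to an additive term that vanishes as $k$ grows, uniformly in $\alpha$. It is given by an explicit function $\rho_k(\alpha)\le\min\{H_k,1/\alpha\}$, and it is attained with an algorithm and an oracle that do not know $\alpha$. For $\alpha=1/\ln k$, the ratio drops from about $2\ln k$ to about $0.318\ln k$. In particular, the previously stated lower bound $\min\{H_k,1/\alpha\}$ is valid only up to a constant factor.

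## 1 Introduction

Competitive analysis judges an online algorithm by its worst input. The *randomly infused advice* (RIA) model [9] keeps the input adversarial, but makes the algorithm's coin tosses luckier. In each round, with probability $\alpha$, an oracle that knows the whole input chooses the algorithm's random bits. The algorithm is *randomness-oblivious*: it remembers past requests and its own past answers, but not past random bits.

For paging, Emek, Gil, Pacut and Schmid [9, Theorem 1.1] proved that the RandomMark algorithm [10] is $\min\{2H_k,2/\alpha\}$-competitive with RIA, where $H_k$ is the $k$-th harmonic number. They also stated a lower bound of $\min\{H_k,1/\alpha\}$ for *lazy* algorithms, which change the cache only on a page fault. They left the factor of $2$ open, and suggested the Partition algorithm [15] as a way to close it.

How much is a piece of infused advice worth? One use for it is to evict a page that an optimal solution can do without. This happens once in $1/\alpha$ faults, and we show that it suffices to remove the factor of $2$.

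There is a second use. An eviction selects one of $k$ pages, so it can carry about $\ln k$ nats of information, and the algorithm remembers its evictions. Many advised evictions together can spell out a lucky random seed for a later part of the input. We show that the better of these two uses is optimal up to a vanishing term.

### 1.1 Our Contribution

For $\theta>0$ and $0\le\alpha\le1$, define

$$
\psi_k(\theta)=-\sum_{j=1}^k\ln\Big(1-\frac{1-e^{-\theta}}{j}\Big),
\qquad
s_k(\alpha)=\sup_{\theta>0}\frac{\psi_k(\theta)}{(1-\alpha)\theta+\alpha\ln(k-1)},
$$

with the conventions $s_2=\infty$ and $1/0=\infty$. Let

$$
\rho_k(\alpha)=\min\{H_k,\ 1/\alpha,\ s_k(\alpha)\}.
$$

**Upper bounds.** Our main result improves on $\min\{2H_k,2/\alpha\}$ for every $k\ge2$ and every $\alpha$.

**Theorem 1.1.** *For every $k\ge2$ and $\varepsilon>0$, there are a lazy randomness-oblivious paging algorithm and an oracle, both independent of $\alpha$, that are $(\rho_k(\alpha)+\varepsilon)$-competitive for every infusion parameter $0\le\alpha\le1$.*

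This algorithm deliberately relays advice through its evictions. The model permits that, although randomness-obliviousness was introduced to limit such behavior. The factor of $2$ can also be removed without any relaying, if the oracle knows whether $\alpha\ge1/H_k$.

**Theorem 1.2.** *The randomness-oblivious form of Partition defined in Section 3 is lazy. For each $\alpha$, it is $\min\{H_k,1/\alpha\}$-competitive with one of two fixed oracles.*

**Lower bounds.** Theorem 1.1 is tight up to an additive $o(1)$.

**Theorem 1.3.** *Every lazy randomness-oblivious paging algorithm with RIA has competitive ratio at least*

$$
\rho_k(\alpha)-O\Big(\frac{\ln\ln k}{\ln k}\Big),
$$

*where the hidden constant is absolute. This holds on $k+1$ pages, and even if the algorithm and the oracle know $\alpha$.*

The function $\rho_k$ has a simple approximation. For $x\ge0$, let $\mu(x)\ge1$ be the solution of $\mu-\ln\mu=1+x$.

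**Proposition 1.4.** *Uniformly in $0\le\alpha\le1$, we have $\rho_k(\alpha)=\ln k/\mu(\alpha\ln k)+O(1)$.*

For example, $\mu(1)\approx3.146$. At $\alpha=1/\ln k$, Theorem 1.1 therefore improves the upper bound of [9] by a factor approaching $6.29$.

**A correction.** These results contradict the lower bound $\min\{H_k,1/\alpha\}$ of [9, Theorem 1.4], though not its order of magnitude. Its proof has two gaps. It assumes that past answers cannot help in later phases. It also bounds the cost of a phase by the smaller of two expectations, whereas the cost behaves like the minimum of two random variables.

The second gap is visible already for $k=2$ on three pages. There, RandomMark with the oracle of [9] faults twice in a phase only if its first eviction is unadvised and picks the wrong one of two pages. Its ratio is thus at most $1+(1-\alpha)/2$. At $\alpha=1/2$ this is $5/4$, below the stated bound of $3/2$.

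### 1.2 Novelty and Additional Related Work

**Models of advice.** The closest work is [9]. Its sequel by Dallot, Emek, Gil, Pacut and Schmid [6] allows adversarially corrupted guidance. For caching with trust parameter $\tau$, it obtains consistency $\min\{2/\tau,2H_k\}$, so the factor of $2$ remains. Gupta, Panigrahi, Subercaseaux and Sun [12] study predictions that are correct with a fixed probability, but their algorithms may store and aggregate predictions. In the learning-augmented setting of Lykouris and Vassilvitskii [14], Chen, Zhao, Tang, Wang and Deng [5] obtain $1$-consistency with robustness $H_k+O(1)$. Those guarantees concern perfect and arbitrary predictions, rather than an infusion rate.

**Online algorithms for paging.** The ratio $H_k$ is optimal without advice [10]. It is achieved by Partition [15], Equitable [1] and OnlineMin [4]. Our base algorithm is a version of Partition described by random orders, in the spirit of OnlineMin's priorities. Its nested sets correspond to the layers of Koutsoupias and Papadimitriou [13]. Lemma 3.1 and the ratio $H_k$ are known. We include proofs because we need the whole distribution of the cost.

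**Coding and information.** Using advice to select from a short list of random seeds is an idea of Böckenhauer, Komm, Královič and Královič [3], akin to Newman's theorem [17]. Signalling about the next block of the input through actions in the current block is due to Gossner, Hernández and Neyman [11], in repeated games. Information-theoretic lower bounds for online algorithms with advice were developed by Emek, Fraigniaud, Korman and Rosén [8] and by Mikkelsen [16], who also treats paging. The new feature here is that the algorithm's own faults are the only channel, so lowering the cost also lowers the supply of information. Our upper and lower bounds meet at the resulting balance point.

## 2 Paging with Randomly Infused Advice

We use the model of [9]. The cache holds $k$ pages and starts in a configuration $C_0$. In round $t$, a page is requested, and the algorithm answers with a configuration containing that page. The round is a *fault* if the page was missing. The cost is the number of pages loaded, and $\mathrm{OPT}$ is the optimal offline cost. An algorithm is *$c$-competitive* if its expected cost is at most $c\cdot\mathrm{OPT}+b$ on every fixed request sequence $\sigma$, where $b$ does not depend on $\sigma$.

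The answer in round $t$ is a function of the requests so far, the previous answers, and a buffer $\mathcal B_t$. Independently in each round, with probability $\alpha$, the round is *infused*: the oracle sets $\mathcal B_t$ as a function of $\sigma$ and the previous answers. Otherwise $\mathcal B_t$ is uniformly random. As in [9], the designer chooses the buffer length, and we allow exact sampling from finite distributions.

All our algorithms load exactly one page per fault and none otherwise. On $k+1$ pages, so does every lazy algorithm. We fix an order on the pages for breaking ties. We will often use that whether a round is a fault is determined before, and independently of, its infusion.

### 2.1 The Function $\rho_k$

Write $\lambda=\ln k$ and $\psi=\psi_k$. Let $N$ be a sum of independent Bernoulli variables with means $1,\frac12,\dots,\frac1k$. Then $1\le N\le k$, $\mathbb E N=H_k$, and

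$$
\psi(\theta)=-\ln\mathbb E\,e^{-\theta N}=\sum_{j=1}^k g_j(\theta),
\qquad
g_j(\theta)=-\ln\Big(1-\frac{1-e^{-\theta}}j\Big).
$$

We have $g_1(\theta)=\theta$. For $j\ge2$,

$$
g_j(\theta)=\ln\frac j{j-1}-\ln\Big(1+\frac{e^{-\theta}}{j-1}\Big),
\qquad
0\le g_j'(\theta)\le\frac{e^{-\theta}}{j-1}. \tag{1}
$$

Put $y=1-e^{-\theta}$. Then $g_j\ge y/j$ for all $j$, and convexity in $y$ gives $g_j\le y\ln\frac j{j-1}$ for $j\ge2$. Summing these bounds and (1), we get

$$
(1-e^{-\theta})\lambda\le\psi(\theta)\le\theta+(1-e^{-\theta})\lambda,
\qquad
\psi(\theta)\ge\theta+\lambda-e^{-\theta}H_k. \tag{2}
$$

For $k\ge3$, the function $1/s_k$ is an infimum of nonnegative affine functions of $\alpha$. It is therefore concave and upper semicontinuous, hence continuous on $[0,1]$. It follows that $\rho_k$ is continuous on $[0,1]$.

*Proof of Proposition 1.4.* Assume $k\ge3$. Let $x=\alpha\lambda$ and

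$$
M=\lambda\sup_{\theta>0}\frac{1-e^{-\theta}}{\theta+x}.
$$

For $x>0$, the maximizer satisfies $e^\theta=1+\theta+x$, and the maximum of the fraction is $e^{-\theta}$. So $M=\lambda/\mu(x)$, which also holds for $x=0$. Clearly $M\le\min\{\lambda,1/\alpha\}$, and (2) gives $M\le s_k(\alpha)$. Hence $\rho_k(\alpha)\ge M$.

If $\alpha\ge1/2$, then $\rho_k(\alpha)\le2$. Otherwise, the denominator in $s_k(\alpha)$ is at least $\theta/2$, and also at least $(1-\alpha)(\theta+x)\ln(k-1)/\lambda$. By (2),

$$
s_k(\alpha)\le2+(1+2\alpha)\frac{\lambda}{\ln(k-1)}M=M+O(1),
$$

since $\alpha M\le1$ and $M\le\lambda$. ∎

## 3 Partition with Infused Advice

In this section we prove Theorem 1.2. We first describe a family of deterministic algorithms indexed by a seed, and then choose the seed at random.

### 3.1 Novel Requests

We give integer *names* to pages and maintain nested sets of names $S_1\subseteq S_2\subseteq\cdots$. Initially, the pages of $C_0$ are named $1,\dots,k$, and there are no sets. A set $S_j$ is *tight* if $|S_j|=j$. A request is *novel* if its page has no name, or if its current name lies in a tight set. The updates are as follows.

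- On the $i$-th novel request, create $S_i=\{1,\dots,k+i-1\}$ and give the requested page the new name $k+i$. Its old name, if any, stays in the sets that contain it.
- On any other request, delete the page's current name from all sets.

Thus $|S_j|\ge j$ at all times, and a tight set never changes again. This structure depends only on the requests.

**Lemma 3.1.** *The number of novel requests is at most $\mathrm{OPT}$.*

*Proof.* Let $t_1<t_2<\cdots$ be the novel rounds. If the page of round $t$ was requested before or lies in $C_0$, let $I_t$ be the open interval from its previous request (time $0$ if there is none) to $t$. Call a set $J$ of such rounds *feasible* if every $t_j$ lies in at most $k-1$ of the intervals $I_t$ with $t\in J$.

The rounds $t$ whose page an optimal solution keeps throughout $I_t$ form a feasible set, because at time $t_j$ one cache slot holds the page requested at $t_j$. Every other round accounts for a distinct load. It therefore suffices to show that the set $G$ of non-novel rounds is a largest feasible set.

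Just before round $t$, the name of the requested page lies in $S_j$ exactly when $t_j\in I_t$. Hence $S_j$ is tight exactly when $t_j$ lies in the intervals of $k-1$ earlier non-novel rounds. So $G$ is obtained by scanning the rounds in order and taking each one that preserves feasibility.

Among the largest feasible sets, let $J$ agree with $G$ on the longest prefix. Suppose they first differ at $t$. Then $t\in G\setminus J$. Adding $t$ to $J$ overloads some point $t_j\in I_t$; take the earliest one. Since $G$ is feasible, $t_j\in I_{t'}$ for some $t'\in J$ with $t'>t$. The interval $I_{t'}$ contains all overloaded points. Replacing $t'$ by $t$ thus gives a largest feasible set that agrees with $G$ for longer, a contradiction. ∎

### 3.2 The Cost of a Random Seed

A *seed* is a sequence $\pi=(\pi_1,\pi_2,\dots)$, where $\pi_i$ is a linear order on $\{1,\dots,k+i-1\}$. After each update, define the *holes* $h_1,h_2,\dots$ in turn by

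$$
A_i=S_i\setminus\{h_1,\dots,h_{i-1}\},\qquad h_i=\text{the $\pi_i$-first name of }A_i.
$$

Since the sets are nested, $|A_i|=|S_i|-i+1$. This is always at least $1$, and it equals $k$ when $S_i$ is created.

The algorithm $\mathrm{Part}(\pi)$ caches the pages of the $k$ names that are not holes. A tight set consists of holes, so every superseded name is a hole, and the $k$ cached pages are distinct. The requested page is cached because, after the update, its name lies in no set.

**Lemma 3.2.**

(a) *In each round, $A_i$ gains no name and loses at most one. A name stops being a hole only when it is the subject of a non-novel request. The algorithm $\mathrm{Part}(\pi)$ is lazy and loads one page per fault.*

(b) *Fix a sequence with at most $m$ novel requests. For every seed, the cost of $\mathrm{Part}(\pi)$ is at most $km$. If the orders $\pi_i$ are independent and uniform, the cost is stochastically dominated by $N_1+\dots+N_m$, where the $N_i$ are independent copies of $N$.*

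*Proof.* (a) A novel request is a fault. It adds one hole and changes no other.

Consider a non-novel request for the name $x$, and use primes for values after the update. Write $D_i=\{h_1,\dots,h_i\}$. We show by induction that $D_i\subseteq D_i'\cup\{x\}$. The hypothesis for $i-1$ gives

$$
A_i'=S_i\setminus(D_{i-1}'\cup\{x\})\subseteq A_i.
$$

If $h_i\in A_i'$, then $h_i'=h_i$. Otherwise $h_i\in D_{i-1}'\cup\{x\}$. This completes the induction.

The size of $A_i$ drops by at most one, as that of $S_i$ does. The number of holes is unchanged, and $x$ is not a hole afterwards. So the set of holes changes only if $x$ was a hole, in which case one other name replaces $x$.

(b) Every fault creates a hole or changes one, and $h_i$ never returns to an earlier value. So the cost is at most the sum over $i$ of the number of values taken by $h_i$. Each of these numbers is at most $k$.

Condition on $\pi_1,\dots,\pi_{i-1}$, which determines the evolution of $A_i$. List its $k$ initial names as $z_k,\dots,z_1$ in order of deletion, ending with the undeleted names in increasing order. The name $z_j$ can become $h_i$ only if it is $\pi_i$-first among $z_1,\dots,z_j$. For a uniform order, these $k$ events are independent and have probabilities $1/j$.

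Let $N_i$ count the events that occur. It is a function of $\pi_1,\dots,\pi_i$, and given $\pi_1,\dots,\pi_{i-1}$ it has the law of $N$. Hence the $N_i$ are independent copies of $N$. ∎

### 3.3 Two Oracles

We make the algorithm randomness-oblivious by the general simulation of [9, Section 2.3]. In each round, the algorithm $\mathrm{OblPart}$ samples the answer of $\mathrm{Part}(\pi)$ for a uniform seed $\pi$, conditioned on the previous answers. The oracle can select any answer of positive conditional probability.

Whatever the buffers contain, the resulting run is a run of $\mathrm{Part}(\pi)$ for some seed. So $\mathrm{OblPart}$ is lazy and never pays more than $k\cdot\mathrm{OPT}$.

*Proof of Theorem 1.2.* We give two oracles, neither of which depends on $\alpha$.

*An oracle with ratio $H_k$.* Let $V_t$ be the expected total cost of $\mathrm{Part}(\pi)$ on $\sigma$, conditioned on the first $t$ answers. The oracle selects an answer that minimizes $V_t$. A round that is not infused preserves this quantity in expectation, and an infused round does not increase it. Its final value is the actual cost, and $V_0\le H_k\cdot\mathrm{OPT}$ by Lemmas 3.1 and 3.2.

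*An oracle with ratio $1/\alpha$.* Call a name *safe* if it is not the subject of any later non-novel request. We claim that at every fault, some safe name is evicted with positive conditional probability.

After the current update, each $S_i$ contains at least $i$ safe names, namely those that stay in it to the end. So the updated set $A_i'$ contains a safe name, whatever the lower holes are.

Take a seed consistent with the previous answers, and modify its orders for $i=1,2,\dots$ in turn.

- If the previous hole $h_i$ lies in $A_i'$, leave $\pi_i$ unchanged.
- If it does not, then $A_i'\subseteq A_i\setminus\{h_i\}$. Permute the names of $A_i\setminus\{h_i\}$ among their positions in $\pi_i$, so that a safe name of $A_i'$ comes first among them.
- If $S_i$ has just been created, put a safe name of $A_i'$ first in $\pi_i$.

In the second case, all the permuted names come after $h_i$, which belonged to every earlier value of $A_i$. So no earlier hole changes, and the modified seed gives the same previous answers. Every hole that is created or changed in the current round is now safe. The evicted name is one of these, which proves the claim.

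The oracle always selects such an eviction. By Lemma 3.2(a), a safe hole remains a hole forever. There are at most $\mathrm{OPT}$ holes at the end, so at most $\mathrm{OPT}$ faults are infused. Each fault is infused with probability $\alpha$, and hence $\alpha\cdot\mathbb E[\text{cost}]\le\mathrm{OPT}$. ∎

## 4 Relaying Advice Through Evictions

We now prove Theorem 1.1. The main step assumes a known lower bound $a$ on the infusion parameter.

**Theorem 4.1.** *Let $k\ge3$, $0<a<1$ and $\varepsilon>0$. There are a lazy randomness-oblivious algorithm, an oracle and a constant $K$ such that:*

1. *for every $\alpha\ge a$, the expected cost is at most $(s_k(a)+\varepsilon)\mathrm{OPT}+K$;*
2. *every run costs at most $K(\mathrm{OPT}+1)$, whatever the buffers contain.*

Write $s=s_k(a)$, which is finite by (2). Let $\eta=a\varepsilon/2$. For a large integer $m$, let $\ell=\lceil(as+\eta)m\rceil$.

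### 4.1 A Short List of Seeds

We use Cramér's theorem in the following form [7, Section 2.2.1]. For independent copies $N_i$ of $N$ and every $c\ge1$,

$$
\lim_{m\to\infty}\frac1m\ln\Pr[N_1+\dots+N_m\le cm]=-\sup_{\theta\ge0}\big(\psi(\theta)-\theta c\big).
$$

**Lemma 4.2.** *For all large $m$, there are seeds $\pi^w$, indexed by the words $w\in\{1,\dots,k-1\}^\ell$, with the following property. For every sequence with at most $m$ novel requests, some word $w$ is* good*, meaning that $\mathrm{Part}(\pi^w)$ pays at most $(1-a)sm$ on that sequence.*

*Proof.* Let $c=(1-a)s$. Since $\psi(\theta)\ge\theta$, letting $\theta\to\infty$ in the definition of $s$ shows that $c\ge1$. The same definition gives $\psi(\theta)-\theta c\le as\ln(k-1)$ for all $\theta$. By Lemma 3.2 and Cramér's theorem, for large $m$ and any such sequence, a uniform seed pays at most $cm$ with probability at least $(k-1)^{-(as+\eta/2)m}$.

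Choose the $(k-1)^\ell$ seeds independently. A given sequence has no good word with probability at most $\exp(-(k-1)^{\eta m/2})$.

To apply a union bound, we group the sequences into types. Discard the non-novel requests whose name lies in no set, since they cost nothing and change nothing. For each remaining request, write down the page's name after the update. The resulting *type* determines the cost under every seed.

Each remaining non-novel request shrinks some $S_j$, and each $S_j$ shrinks at most $k-1$ times. So a type has length at most $km$, and there are at most $(k+m+1)^{km}$ types. For large $m$, this number times the failure probability is less than $1$. ∎

### 4.2 The Algorithm and Its Oracle

**Blocks.** Cut $\sigma$ into *blocks*, each ending with its $m$-th novel request. In each block, novelty is computed afresh, as if the block were a whole input starting from $C_0$. The last block may be incomplete.

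Any configuration can be reached from $C_0$ at cost at most $k$. So, if there are $B$ blocks, Lemma 3.1 gives

$$
\mathrm{OPT}\ge(B-1)(m-k). \tag{3}
$$

**Tags.** A buffer is *tagged* if it consists of a prescribed string of zeros followed by the encoding of a symbol in $\{1,\dots,k-1\}$. Let $\delta$ be the probability that a random buffer is tagged. We make the string long enough that $km\ell\delta/a\le1$.

**The algorithm.** The run is divided into *epochs*. Epoch $b$ has a word $w_b$, and $w_1$ is fixed arbitrarily.

In a round of epoch $b$, the *target* is the configuration that $\mathrm{Part}(\pi^{w_b})$ holds after the current request, when run on the current block from $C_0$. On a fault, the *default* page is the first cached page outside the target. It exists because the target contains the requested page. Number the other cached pages $1,\dots,k-1$, and proceed as follows.

- If the buffer is tagged and fewer than $\ell$ symbols have been recorded in this epoch, evict the page whose number is the buffer's symbol. We say that this *records* the symbol.
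- Otherwise, evict the default page.

Epoch $b$ ends as soon as block $b$ is complete and $\ell$ symbols have been recorded in the epoch. These symbols form $w_{b+1}$. An epoch may therefore overrun its block. The rounds of epoch $b$ lie in blocks $b,b+1,\dots$, so there are at most $B$ epochs.

The algorithm is lazy. It is also randomness-oblivious: by induction over the rounds, the requests and answers determine the default pages, and hence the recorded symbols, the epochs and the words.

**The oracle.** During epoch $b$, the oracle fixes the lexicographically first good word for block $b+1$, or an arbitrary word if there is no such block. If $i<\ell$ symbols have been recorded, it offers a tagged buffer holding symbol $i+1$ of that word.

*Proof of Theorem 4.1.* Consider an interval of rounds within one epoch $b$ and one block. The number of target pages missing from the cache starts at no more than $k$. It rises by at most one when $\mathrm{Part}(\pi^{w_b})$ loads a page. It falls by one at each default eviction, and it does not rise at a recording eviction. The cost of the interval is therefore at most

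$$
k+\big(\text{cost of }\mathrm{Part}(\pi^{w_b})\text{ on the block}\big)+(\text{number of symbols recorded}). \tag{4}
$$

The run splits into at most $2B$ such intervals. By Lemma 3.2, it costs at most $2B(k+km)+B\ell$. Together with (3), this proves the second claim.

Now assume $\alpha\ge a$. Until $\ell$ symbols have been recorded in an epoch, each fault records one independently with probability $p=\alpha+(1-\alpha)\delta\ge a$. Let $T_b$ be the number of faults in epoch $b$ up to and including its $\ell$-th recording. If the input ends first, continue with fictitious independent trials. Then $T_b$ is a sum of $\ell$ independent geometric variables. Its mean is at most $\ell/a$, and its standard deviation is at most $\sqrt\ell/a$.

We distinguish two cases.

1. Epoch $b$ lies within block $b$. By (4), it costs at most $u=k+\ell+(1-a)sm$, plus at most $km$ if $w_b$ is not good for block $b$.
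2. Epoch $b$ contains a round after block $b$. Then it ends with its $\ell$-th recording or with the input, so it costs at most $T_b$.

For $b\ge2$, the word $w_b$ is good unless one of its symbols was recorded in a round that was not infused. This has probability at most $\ell\delta/p\le\ell\delta/a\le1/(km)$. The expected cost of epoch $b\ge2$ is therefore at most

$$
\mathbb E\max\{u,T_b\}+1\le\max\{u,\ell/a\}+\frac{\sqrt\ell}a+1\le\Big(s+\frac\eta a\Big)m+O(\sqrt m).
$$

The hidden constant depends only on $k$, $a$ and $\varepsilon$. The first epoch costs at most $km$ more.

Sum over the at most $B$ epochs and apply (3). Since $\eta/a=\varepsilon/2$, the competitive ratio is at most $s+\varepsilon$ for large $m$. ∎

### 4.3 An Unknown Infusion Parameter

*Proof of Theorem 1.1.* For every $a\in[0,1]$, there is an algorithm–oracle pair $P_a$ with the following two properties, from any initial cache:

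- its expected cost is at most $(\rho_k(a)+\varepsilon/3)\mathrm{OPT}+K_a$ whenever $\alpha\ge a$;
- every run costs at most $K_a(\mathrm{OPT}+1)$.

If $\rho_k(a)$ equals $H_k$ or $1/a$, take $\mathrm{OblPart}$ with the corresponding oracle. Otherwise $k\ge3$ and $0<a<1$, because $s_k(0)\ge\psi'(0)=H_k$ and $s_k(1)=\infty$. In that case, use Theorem 4.1.

By uniform continuity, choose $\gamma>0$ such that $|\rho_k(a)-\rho_k(\alpha)|\le\varepsilon/3$ whenever $|a-\alpha|\le3\gamma$. Let $\Gamma$ be the set of multiples of $\gamma$ in $[0,1]$, and let $K=\max_{a\in\Gamma}K_a$. Fix an integer $n\ge3K/(\varepsilon\gamma^2)$.

During its first $n$ faults, the algorithm evicts the first cached page if the buffer is tagged, and the second otherwise. Here we use tags that a random buffer carries with probability at most $\gamma/2$, and the oracle always offers a tagged buffer.

Let $\hat\alpha$ be the fraction of these faults that evict the first page. It can be read from the answers. It is the average of $n$ independent trials whose mean lies in $[\alpha,\alpha+\gamma/2]$, where we again add fictitious trials if the input ends early. By Chebyshev's inequality,

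$$
\Pr\big[|\hat\alpha-\alpha|>\gamma\big]\le\frac1{n\gamma^2}\le\frac\varepsilon{3K}.
$$

Let $a$ be the largest point of $\Gamma$ not exceeding $\max\{0,\hat\alpha-\gamma\}$. The algorithm and the oracle both run $P_a$ on the rest of the input, starting from the current cache. The optimal cost of that instance is at most $\mathrm{OPT}+k$.

If $|\hat\alpha-\alpha|\le\gamma$, then $\alpha-3\gamma\le a\le\alpha$. The total expected cost is therefore at most

$$
n+\Big(\rho_k(\alpha)+\frac{2\varepsilon}3\Big)(\mathrm{OPT}+k)+K+\frac\varepsilon3(\mathrm{OPT}+k+1).
$$

This is at most $(\rho_k(\alpha)+\varepsilon)\mathrm{OPT}$ plus a constant that depends only on $k$ and $\varepsilon$. ∎

## 5 Lower Bounds

We compare a run with the oracle to a run in which the oracle knows nothing about the future. The relative entropy between the two runs is bounded in terms of the number of faults. This gives the following bound, valid for every $k$.

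**Lemma 5.1.** *Let $\theta_1,\dots,\theta_k>0$, and put $\theta_0=\theta_k$ and $Z_j=j+(k-j)e^{-\theta_j}$. Suppose that $\theta_j+\alpha\ln Z_j\le\Lambda$ for $1\le j\le k$. If a lazy randomness-oblivious algorithm with RIA is $c$-competitive on $k+1$ pages, then*

$$
c\ge\frac1\Lambda\sum_{j=1}^kg_j(\theta_{j-1}).
$$

*Proof.* **The input.** We use a marking construction in the style of [10]. Fix integers $m$ and $T$. Initially, one page is marked.

A *step* makes $T$ passes through the marked pages. It then makes a *final request* for a uniformly random unmarked page, which becomes marked. If all pages are now marked, all except this one are unmarked again. The *index* of a step is the number of unmarked pages at its start.

A *phase* consists of $k$ steps, with indices $k,k-1,\dots,1$, and the input has $m$ phases. In each phase, an offline solution can leave out the page that is requested last. So $\mathrm{OPT}\le m+1$.

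The *level* of a round is the number of unmarked pages after that round. In a step of index $j$, the passes have level $j$. The final request has level $j-1$, or level $k$ if $j=1$. At a fault of level $j$, the algorithm chooses among $j$ unmarked and $k-j$ marked pages to evict.

Call a step a *dodge* if the algorithm's missing page is marked just before the final request. Once a lazy algorithm is missing an unmarked page, it does not move until the final request. So, in a dodge, the missing page is marked throughout, and every pass contains a fault. With $F$ faults in total, there are at most $F/T$ dodges.

Call a step *charged* if it is a dodge or its final request is a fault. Let $Y$ be the sum of $\theta_{j-1}$ over the charged steps, where $j$ is the index of the step.

**Two distributions.** Let $P$ be the joint law of the requests, the infusion events and the answers. Define $Q$ in the same way, except at infused faults. At such a fault of level $j$, the law $Q$ evicts each unmarked page with probability $1/Z_j$ and each marked page with probability $e^{-\theta_j}/Z_j$.

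Under $Q$, the next final request is uniform among the unmarked pages, given everything that precedes it. A step of index $j$ is therefore charged with conditional probability at least $1/j$. Conditioning step by step gives

$$
\mathbb E_Q\,e^{-Y}\le e^{-mG},\qquad\text{where }G=\sum_{j=1}^kg_j(\theta_{j-1}).
$$

Since the algorithm is randomness-oblivious, the law of an answer in a round that is not infused depends only on the requests so far and the previous answers. These factors are the same in $P$ and $Q$. Under $P$, an infused answer is determined by the input and the previous answers. Hence, on the support of $P$,

$$
R:=\ln\frac PQ=\sum_{\text{infused faults}}\Big(\ln Z_j+\theta_j\cdot\mathbf 1[\text{a marked page is evicted}]\Big),
$$

where $j$ is the level of the fault. By Jensen's inequality,

$$
\mathbb E_P[Y+R]\ge-\ln\mathbb E_P\,e^{-Y-R}\ge-\ln\mathbb E_Q\,e^{-Y}\ge mG. \tag{5}
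$$

**Assigning the terms to faults.** We assign the $\theta$-terms of $Y+R$ to distinct faults, so that a fault of level $j$ receives at most $\theta_j$.

A charged step that is not a dodge has a fault at its final request, and we assign its term to that fault. An eviction of a marked page at level $j$ is followed by a fault on that page during a pass, also at level $j$, and we assign its term to that fault. The only exception is the last eviction before the final request of a dodge.

At most two terms per dodge remain unassigned. With $\theta^*=\max_j\theta_j$, we get

$$
Y+R\le\sum_{\text{faults}}\Big(\theta_j+\mathbf 1[\text{infused}]\ln Z_j\Big)+\frac{2\theta^*F}T.
$$

Each fault is infused with probability $\alpha$, independently of its level. Taking expectations and using (5), we obtain

$$
mG\le\Big(\Lambda+\frac{2\theta^*}T\Big)\mathbb E_PF\le\Big(\Lambda+\frac{2\theta^*}T\Big)\big(c(m+1)+b\big).
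$$

Let $m\to\infty$, and then $T\to\infty$. ∎

*Proof of Theorem 1.3.* We may assume that $k$ is large. Let $c$ be a competitive ratio achieved by the algorithm. Put $\bar\theta=2\ln H_k=O(\ln\lambda)$. By (2),

$$
\psi(\bar\theta)\ge\bar\theta+\lambda-1/H_k. \tag{6}
$$

**Case 1: $\alpha\ge1/2$.** Apply Lemma 5.1 with all $\theta_j=\bar\theta$ and $\Lambda=\bar\theta+\alpha\lambda$. By (6),

$$
c\ge\frac\lambda{\bar\theta+\alpha\lambda}\ge\frac1\alpha-\frac{4\bar\theta}\lambda\ge\rho_k(\alpha)-O\Big(\frac{\ln\lambda}\lambda\Big).
$$

**Case 2: $\alpha<1/2$.** Let $D(\theta)=(1-\alpha)\theta+\alpha\ln(k-1)$. The function $(\theta+\lambda)/D(\theta)$ is nonincreasing, and $D(\bar\theta)\ge1$. For $\theta\ge\bar\theta$, inequalities (2) and (6) give

$$
\frac{\psi(\theta)}{D(\theta)}\le\frac{\bar\theta+\lambda}{D(\bar\theta)}\le\frac{\psi(\bar\theta)}{D(\bar\theta)}+\frac1\lambda.
$$

So we can fix $\theta\in(0,\bar\theta]$ with $\psi(\theta)/D(\theta)\ge\rho_k(\alpha)-2/\lambda$.

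Let $J=ke^{-\theta}/\lambda$, which is less than $k$. For $1\le j\le k$, set

$$
\theta_j=\begin{cases}\theta,&j\le J,\\(1-\alpha)\theta,&j>J.\end{cases}
$$

For $j\le J$, we have $Z_j\le ke^{-\theta}(1+1/\lambda)$. For $j>J$, we have $Z_j\le k$. Hence Lemma 5.1 applies with

$$
\Lambda=(1-\alpha)\theta+\alpha(\lambda+1/\lambda)\le\big(1+O(\lambda^{-2})\big)D(\theta).
$$

Next, $g_1(\theta_0)=\theta-\alpha\theta$. By (1), and since $(1-\alpha)\theta\ge\theta/2$,

$$
\begin{aligned}
\psi(\theta)-\sum_{j=1}^kg_j(\theta_{j-1})
&\le\alpha\theta+\alpha\theta e^{-\theta/2}\sum_{J<i<k}\frac1i\\
&\le\alpha\theta+\alpha\theta e^{-\theta/2}(1+\theta+\ln\lambda)=O(\alpha\ln\lambda).
\end{aligned}
$$

Finally, $\alpha/D(\theta)\le1/\ln(k-1)$, so

$$
c\ge\big(1-O(\lambda^{-2})\big)\Big(\rho_k(\alpha)-O\Big(\frac{\ln\lambda}\lambda\Big)\Big).
$$

Since $\rho_k(\alpha)\le H_k=O(\lambda)$, the theorem follows. ∎

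## 6 Conclusions

The optimal competitive ratio of lazy randomness-oblivious paging with RIA is $\rho_k(\alpha)$, up to an additive $O(\ln\ln k/\ln k)$. For $\alpha=\Theta(1/\ln k)$, it is a constant factor below $\min\{H_k,1/\alpha\}$.

Our results concern competitive ratios only. The list of seeds has exponential size, and the additive constant in Theorem 1.1 is large, so an efficient algorithm with the same ratio would be of interest. The exact optimum for fixed $k$ remains open, as does the optimum for non-lazy algorithms. It is also natural to ask whether relaying advice gives tight bounds for metrical task systems and online set cover.
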